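\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H^s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Gehring's lemma on regular sets]{The sharp dimension for
Gehring's lemma on regular subsets of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 28A75, 30L99}
\keywords{Gehring's lemma, reverse H\"older inequality, Muckenhoupt
weights, Fujii--Wilson condition, Ahlfors regular sets, doubling
measures}

\begin{abstract}
We determine when the reverse H\"older inequality
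\[ \Big(\fint_B w^p\,d\mu\Big)^{1/p}\le C\fint_B w\,d\mu, \]
taken over Euclidean balls restricted to an Ahlfors $s$-regular subset
of $\R^d$, improves to a larger exponent on the same balls. It does so
on every such set if and only if $s>\lfloor (d-1)/2\rfloor$. Thus
Gehring's lemma always holds in codimension one, but it can fail on a
Lipschitz curve in $\R^3$.

We also show that for all $s$ and $d$ there is an $s$-regular set with
a Fujii--Wilson weight that satisfies no such inequality for any
$p>1$. These results answer two questions of M.~Prats~\cite{Prats}.
\end{abstract}


\maketitle

\section{Introduction}

If a weight $w$ on $\R^d$ satisfies the reverse H\"older inequality
\[ \Big(\fint_B w^p\,dx\Big)^{1/p}\le C\fint_B w\,dx \]
on every ball $B$, then it satisfies the same inequality with some
exponent $q>p$. This is the lemma of Gehring~\cite{Gehring}. By a
theorem of Coifman and Fefferman~\cite{CF}, such a weight also belongs
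to one of the Muckenhoupt classes. In boundary value problems the
weight is a Poisson kernel. It lives on a closed set $X\subset\R^d$,
which may be rough or of high codimension (see~\cite{DFM}), and the
relevant balls are the intersections of Euclidean balls with $X$. It
is natural to ask whether the two theorems remain true there.

In a general doubling metric measure space only a weak form of
Gehring's lemma survives, with a larger ball on the right-hand side.
The Euclidean theory has been recovered under additional hypotheses.
Str\"omberg and Torchinsky~\cite{ST} assume that the measure of a ball
is a continuous function of its radius; Maasalo~\cite{Maasalo} and
Kinnunen and Shukla~\cite{KS} assume an annular decay property;
Anderson and Weirich~\cite{AW} assume that the weight is itself
doubling. Some hypothesis is needed. Korte and Kansanen~\cite{KK}
describe a reverse H\"older weight that is not doubling. Anderson,
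Hyt\"onen and Tapiola~\cite[\S7]{AHT} constructed a space in which
Gehring's lemma fails, and in which the $A_\infty$ condition of
Fujii~\cite{Fujii} and Wilson~\cite{Wilson} implies no reverse
H\"older inequality.

These examples use the $\ell^\infty$ metric, for which a flat piece of
the space can enter a growing ball all at once.
Prats~\cite[\S1 and \S11]{Prats} recently asked whether the two
failures found in~\cite{AHT} can occur for Euclidean balls restricted
to the support of a doubling measure. He showed that in this setting a
reverse H\"older weight need not be doubling, and he observed that a
counterexample to Gehring's lemma would require a measure that charges
spheres.

We show that both failures occur. For Ahlfors regular sets we find the
exact range of dimensions in which each of them is possible. For
Gehring's lemma there is a threshold near $d/2$, and above it no
hypothesis on spheres or annuli is needed.

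We first fix the setting, which is that of~\cite{Prats}. Let $\mu$ be
a nonzero Radon measure on $\R^d$ and let $X=\supp\mu$. By a
\emph{ball} we mean a set
\[ B=B(x,r)=\{y\in X:|y-x|<r\},\qquad x\in X,\ r>0, \]
and we write $2B=B(x,2r)$. The measure is \emph{doubling}, with
constant $D$, if $\mu(2B)\le D\mu(B)$ for all balls. It is
\emph{$s$-regular} if $\diam X>0$ and
\[ C^{-1}r^s\le\mu(B(x,r))\le Cr^s,\qquad x\in X,\ 0<r<\diam X. \]
An $s$-regular measure is doubling and is comparable to Hausdorff
measure $\Hs$ on $X$; we then also call $X$ an $s$-regular set.

A \emph{weight} is a locally integrable function $w$ that is positive
$\mu$-almost everywhere. We put $w(E)=\int_Ew\,d\mu$ and
$w_B=\fint_Bw\,d\mu=w(B)/\mu(B)$, and we call $w$ doubling if the
measure $w\,d\mu$ is. We use the following classes; in each case the
inequality must hold for all balls with one constant $C$.
\begin{enumerate}
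\item $w\in RH_p$, $1<p<\infty$, if
$\big(\fint_Bw^p\,d\mu\big)^{1/p}\le Cw_B$.
\item $w\in RH_1$ if $\fint_Bw\log(e+w/w_B)\,d\mu\le Cw_B$.
\item $w$ is a \emph{Muckenhoupt weight} if, for some $1<p<\infty$,
\[ w_B\Big(\fint_Bw^{1-p'}\,d\mu\Big)^{p-1}\le C. \]
\item $w$ is a \emph{Fujii--Wilson weight} if
$\fint_BM(w\chi_B)\,d\mu\le Cw_B$, where
$Mf(y)=\sup_{B'\ni y}\fint_{B'}|f|\,d\mu$.
\end{enumerate}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $0<s\le d$ and let $k=\lfloor(d-1)/2\rfloor$.
\begin{enumerate}
\item[(a)] Suppose that $s>k$, and let $\mu$ be any $s$-regular
measure on $\R^d$. If $1\le p<\infty$ and $w\in RH_p$, then
$w\in RH_q$ for some $q>p$, and $w$ is a Muckenhoupt weight.
\item[(b)] Suppose that $s\le k$. Then there is an $s$-regular set
$X\subset\R^d$, with $\mu=\Hs|_X$, that carries for every
$1\le p<\infty$ a bounded weight belonging to $RH_p$ but to no $RH_q$
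with $q>p$. These weights are not doubling. If $s$ is an integer, $X$
can be taken to be an $s$-dimensional Lipschitz graph.
\end{enumerate}
\end{theorem}

Part (a) covers every regular set of codimension one. Such a set can
charge spheres and fail every annular decay condition, as the union of
a circle and one of its diameters does, so the earlier criteria do not
apply to it. Part (b) applies to curves in $\R^3$.

In part (a) regularity can be replaced by a qualitative hypothesis. A
\emph{$k$-plane} is an affine subspace of dimension $k$, and a
\emph{$k$-sphere} is a round sphere in a $(k+1)$-plane.

\begin{theorem}\label{thm:general}
Let $k=\lfloor(d-1)/2\rfloor$, and let $\mu$ be a doubling measure on
$\R^d$ that vanishes on all $k$-planes and all $k$-spheres. If
$1\le p<\infty$ and $w\in RH_p$, then $w$ is doubling, $w\in RH_q$ for
some $q>p$, and $w$ is a Muckenhoupt weight. All exponents and
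constants depend only on $d$, $p$, $D$ and the $RH_p$ constant of $w$.
\end{theorem}

For $d\le2$ we have $k=0$, and the hypothesis only excludes point
masses.

\begin{corol}\label{cor:plane}
The conclusions of Theorem~\ref{thm:general} hold for every doubling
measure without atoms on the line or in the plane.
\end{corol}

Atoms cannot be allowed, even on the line; see Example~\ref{ex:line}.
The question about the Fujii--Wilson condition is easier, and here
there is no threshold.

\begin{theorem}\label{thm:FW}
For every $0<s\le d$ there is an $s$-regular set $X\subset\R^d$, with
$\mu=\Hs|_X$, that carries a Fujii--Wilson weight belonging to no
$RH_q$ with $q>1$.
\end{theorem}

The threshold arises as follows. For a reverse H\"older weight to be
non-doubling, one charged sphere is not enough: every point of some
ball must be the center of a charged sphere. Below the threshold we
arrange this by putting the centers in an $m$-plane and the spheres in
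$(m+1)$-planes orthogonal to it, where $m=\lceil s\rceil$. This takes
$2m+1$ dimensions. The configuration is a relative of the one Lenz
used to produce many equal distances (see~\cite{Erdos}), and it takes
the place of the flat faces in~\cite{AHT,KK}.

Section~\ref{sec:doubling} recalls the weak Gehring lemma and its
consequences for doubling weights. In Section~\ref{sec:spheres} we
study charged spheres and prove Theorem~\ref{thm:general}.
Section~\ref{sec:criterion} gives a criterion for the failure of
self-improvement. Theorems~\ref{thm:main} and~\ref{thm:FW} are proved
in Sections~\ref{sec:main} and~\ref{sec:FW}.

\section{Doubling weights}
\label{sec:doubling}

In this section $\mu$ is any doubling measure on $\R^d$. Throughout
the paper, the constants implicit in $\lesssim$ and $\approx$ do not
depend on the ball or the point being considered.

It is convenient to work with a condition weaker than $RH_p$: there
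are $\eta,\theta\in(0,1)$ such that for every ball $B$ and every
measurable $E\subset B$,
\begin{equation}\label{eq:AC}
\mu(E)\le\eta\,\mu(B)\quad\Longrightarrow\quad w(E)\le\theta\,w(B).
\end{equation}
Every weight in $RH_p$, $1\le p<\infty$, satisfies \eqref{eq:AC}.
Indeed, $RH_p\subset RH_1$ because $t\log(e+t)\le C_p(t+t^p)$ for
$p>1$. If $w\in RH_1$ with constant $C$, we split $E$ according to
whether $w\le\lambda w_B$ and obtain
\[ w(E)\le\Big(\lambda\,\frac{\mu(E)}{\mu(B)}
+\frac{C}{\log(e+\lambda)}\Big)w(B). \]
Taking $\lambda$ large and then $\eta$ small gives \eqref{eq:AC} with
$\theta=1/2$.

Every weight in $RH_1$ is also a Fujii--Wilson weight. The weak
$(1,1)$ inequality for $M$ gives
\[ \mu(\{M(w\chi_B)>t\})\lesssim\frac1t\int_{B\cap\{w>t/2\}}w\,d\mu, \]
and integration over $t>2w_B$ yields
\begin{equation}\label{eq:LlogL}
\int_BM(w\chi_B)\,d\mu\lesssim\int_Bw\log(e+w/w_B)\,d\mu.
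\end{equation}

The main result that we quote is the weak Gehring lemma. For the
dependence of the constants see also \cite[Theorem~C]{Prats}.

\begin{theorem}\label{thm:weak}
\textup{(\cite[Proposition~6.2]{AHT})} Let $1<p<\infty$, and let
$f\in RH_p$ with constant $C_1$. Then there are $q>p$ and $C$,
depending only on $d$, $p$, $D$ and $C_1$, such that for every ball
$B$,
\[ \Big(\fint_Bf^q\,d\mu\Big)^{1/q}
\le C\Big(\fint_{2B}f^p\,d\mu\Big)^{1/p}. \]
\end{theorem}

For a doubling weight the larger ball is harmless. The next lemma is
known (see \cite[Theorem~5.2]{AW} and \cite[Chapter~I]{ST}); we give
the short deduction from Theorem~\ref{thm:weak}.

\begin{lemma}\label{lem:known}
Let $w$ be a doubling weight.
\begin{enumerate}
\item[(a)] If $w$ satisfies \eqref{eq:AC}, then $w\in RH_q$ for some
$q>1$, and $w$ is a Muckenhoupt weight.
\item[(b)] If $1\le p<\infty$ and $w\in RH_p$, then $w\in RH_q$ for
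some $q>p$.
\end{enumerate}
The exponents and constants depend only on $d$, $D$ and those in the
hypotheses.
\end{lemma}

\begin{proof}
Since $w$ is doubling, $w_{2B}\lesssim w_B$. For (a), let
$E=\{y\in B:w(y)>w_B/\eta\}$. Then $\mu(E)\le\eta\mu(B)$, so
\[ (1-\theta)w_B\le\frac1{\mu(B)}\int_{B\setminus E}w\,d\mu
\le\Big(\frac{w_B}{\eta}\Big)^{1/2}\fint_Bw^{1/2}\,d\mu. \]
Thus $w^{1/2}\in RH_2$. By Theorem~\ref{thm:weak} there is $q>1$ with
\[ \Big(\fint_Bw^q\,d\mu\Big)^{1/q}\lesssim w_{2B}\lesssim w_B. \]

Now exchange the roles of $\mu$ and $d\nu=w\,d\mu$, which have the
same support. If $E\subset B$ and
$\nu(E)\le\frac{1-\theta}2\nu(B)$, then
$w(B\setminus E)>\theta w(B)$, and \eqref{eq:AC} forces
$\mu(E)\le(1-\eta)\mu(B)$. So, relative to $\nu$, the weight $1/w$ is
doubling and satisfies a condition of the form \eqref{eq:AC}. By the
first part of the proof there is $q_1>1$ such that
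\[ \frac1{w(B)}\int_Bw^{1-q_1}\,d\mu
\lesssim\Big(\frac{\mu(B)}{w(B)}\Big)^{q_1}. \]
This is the Muckenhoupt condition with exponent $q_1'$.

Part (b) follows from (a) when $p=1$. When $p>1$,
Theorem~\ref{thm:weak} and the $RH_p$ condition on $2B$ give $q>p$
with $(\fint_Bw^q\,d\mu)^{1/q}\lesssim w_{2B}\lesssim w_B$.
\end{proof}

\section{Spheres of positive measure}
\label{sec:spheres}

By Lemma~\ref{lem:known}, Theorem~\ref{thm:general} reduces to showing
that \eqref{eq:AC} implies doubling. This takes two steps. Write
$S(x,t)=\{y\in\R^d:|y-x|=t\}$, and call $x$ a \emph{good center} if
$\mu(S(x,t))=0$ for every $t>0$. The first step is where the dimension
enters.

\begin{lemma}\label{lem:centers}
Let $k=\lfloor(d-1)/2\rfloor$, and let $\mu$ be a Radon measure on
$\R^d$ that vanishes on all $k$-planes and all $k$-spheres. Then
$\mu$-almost every point is a good center.
\end{lemma}

\begin{proof}
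We first claim that the intersection of $k+2$ spheres $S(x_i,t_i)$,
$0\le i\le k+1$, with affinely independent centers has measure zero.
Subtracting the equation $|y-x_0|^2=t_0^2$ from the others gives $k+1$
independent linear equations for $y$. Their solutions form a plane of
dimension $d-k-1$. Since $d\le2k+2$, this plane lies in some
$(k+1)$-plane $P$. The intersection of the spheres is contained in
$P\cap S(x_0,t_0)$, which is empty, a point or a $k$-sphere. A point
lies in a $k$-plane, so in each case the measure is zero.

For $n\ge1$, let $A_n$ be the set of $x$ with $|x|\le n$ for which
there is a radius $0<t_x\le n$ with $\mu(S(x,t_x))\ge1/n$. Every point
that is not a good center belongs to some $A_n$. It is therefore
enough to show that $A_n$ is covered by finitely many $k$-planes.

Suppose that it is not. Then we can choose $x_1,x_2,\ldots$ in $A_n$
so that each $x_j$ lies outside the affine span of every set of at
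most $k+1$ of its predecessors. Any $k+2$ of these points are affinely
independent. By the claim, $\mu$-almost every point lies on at most
$k+1$ of the spheres $S(x_j,t_{x_j})$. Hence
\[ \sum_{j=1}^\infty\mu(S(x_j,t_{x_j}))
\le(k+1)\,\mu(\{y:|y|\le2n\})<\infty. \]
This is impossible, because every term is at least $1/n$.
\end{proof}

The second step is the argument with concentric balls that is used
when no sphere is charged (see \cite[Chapter~I]{ST} and~\cite{KK}).
What matters for us is that a dense set of centers suffices.

\begin{lemma}\label{lem:chain}
Let $\mu$ be a doubling measure whose good centers include a dense
subset of $X$. Then every weight satisfying \eqref{eq:AC} is doubling,
with a constant depending only on $D$, $\eta$ and $\theta$.
\end{lemma}

\begin{proof}
Given $B=B(x_0,r)$, choose a good center $x\in X$ with $|x-x_0|<r/2$.
Then $B(x,r/2)\subset B$ and $2B\subset B(x,4r)$. The function
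$\phi(t)=\mu(B(x,t))$ is positive, nondecreasing and continuous on
$(0,\infty)$, and $\phi(4r)\le D^3\phi(r/2)$.

Let $N$ be the least positive integer with $(1-\eta)^N\le D^{-3}$. By
continuity there are radii $r/2=t_0\le t_1\le\dots\le t_N=4r$ such
that
\[ \frac{\phi(t_i)}{\phi(t_{i+1})}
=\Big(\frac{\phi(r/2)}{\phi(4r)}\Big)^{1/N}\ge1-\eta,
\qquad 0\le i<N. \]
Apply \eqref{eq:AC} to the ball $B(x,t_{i+1})$ and its subset
$B(x,t_{i+1})\setminus B(x,t_i)$. We get
$w(B(x,t_i))\ge(1-\theta)\,w(B(x,t_{i+1}))$, and so
$w(2B)\le(1-\theta)^{-N}w(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:centers} almost every point of $X$ is a good center.
Since $X=\supp\mu$, these points are dense in $X$. A weight in $RH_p$
satisfies \eqref{eq:AC}, so it is doubling by Lemma~\ref{lem:chain}.
Lemma~\ref{lem:known} gives the other conclusions.
\end{proof}

\begin{remark}
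If $\mu$ is any doubling measure on $\R^d$ without atoms, then the
conclusions of Theorem~\ref{thm:general} hold for its image under
almost every invertible linear map $T$. To see this, note that the
polynomial $T\mapsto|T(y-x)|^2-|T(z-x)|^2$ vanishes identically only
if $z=y$ or $z=2x-y$. By Fubini's theorem, for almost every $T$ and
$\mu$-almost every $x$, the pairs $(y,z)$ with $|T(y-x)|=|T(z-x)|$
form a $\mu\times\mu$-null set. For such $x$ the point $Tx$ is a good
center of the image measure, and Lemmas~\ref{lem:chain}
and~\ref{lem:known} apply.
\end{remark}

\section{Weights that do not self-improve}
\label{sec:criterion}

Our counterexamples equal $1$ on a set $Z$ and are small on parts of
its complement. The following lemma isolates what is needed from the
geometry: the proportion of a ball occupied by $Z$ must be either
bounded below or very small.

Let $\mu$ be doubling, let $X=L\cup Z$ be a partition into Borel sets,
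let $g:L\to(0,1]$ be a Borel function, and let $C_0\ge1$. We call a
ball $B=B(x,r)$ \emph{heavy} if
\[ \mu(B\cap Z)\ge C_0^{-1}\mu(B). \]
We call it \emph{light} if $x\in L$, if
$C_0^{-1}g(x)\le g\le C_0\,g(x)$ on $B\cap L$, and if
\[ \mu(B\cap Z)\le C_0\,g(x)\,\mu(B). \]

\begin{lemma}\label{lem:criterion}
Suppose that every ball is heavy or light. Suppose also that there are
light balls $B_j=B(x_j,r_j)$ such that
\begin{equation}\label{eq:extremal}
g(x_j)\to0\quad\text{and}\quad
\mu(B_j\cap Z)\ge C_0^{-1}g(x_j)\,\mu(B_j).
\end{equation}
Then for every $1\le p<\infty$ there is a bounded weight in $RH_p$
that belongs to no $RH_q$ with $q>p$ and is not doubling.
\end{lemma}

\begin{proof}
For $0<t\le1$, let $\psi(t)=t^{1/p}$ if $p>1$ and
$\psi(t)=t\log(e/t)$ if $p=1$. In both cases $\psi$ is increasing,
$\psi(t)/t$ is decreasing, and $t\le\psi(t)\le1$. Define $w=1$ on $Z$
and $w=\psi(g)$ on $L$.

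On a heavy ball $w\le1\le C_0w_B$, so the $RH_p$ inequality holds
there. Now let $B=B(x,r)$ be light and put $\gamma=g(x)$. The two
monotonicity properties give
$C_0^{-1}\psi(\gamma)\le w\le C_0\psi(\gamma)$ on $B\cap L$. The lower
bound also holds on $Z$. Therefore
\begin{equation}\label{eq:average}
C_0^{-1}\psi(\gamma)\le w_B\le C_0\psi(\gamma)+C_0\gamma
\le2C_0\psi(\gamma).
\end{equation}
Integrating separately over $B\cap L$ and $B\cap Z$, we find for $p>1$
that
\[ \fint_Bw^p\,d\mu\lesssim\psi(\gamma)^p+\gamma
=2\psi(\gamma)^p\lesssim w_B^p, \]
and for $p=1$ that
\[ \fint_Bw\log\Big(e+\frac w{w_B}\Big)d\mu
\lesssim\psi(\gamma)+\gamma\log\Big(e+\frac{C_0}\gamma\Big)
\lesssim\psi(\gamma)\lesssim w_B. \]
Thus $w\in RH_p$.

Let $q>p$ and $\gamma_j=g(x_j)$. By \eqref{eq:extremal} and
\eqref{eq:average},
\[ \frac1{w_{B_j}}\Big(\fint_{B_j}w^q\,d\mu\Big)^{1/q}
\gtrsim\frac{\gamma_j^{1/q}}{\psi(\gamma_j)}\longrightarrow\infty. \]
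So $w\notin RH_q$. By Lemma~\ref{lem:known}(b), $w$ is not doubling.
\end{proof}

The simplest application uses atoms. It shows that the hypothesis of
Corollary~\ref{cor:plane} is needed.

\begin{example}\label{ex:line}
Let
\[ X=\bigcup_{j\ge1}\Big(\{10j-1,\,10j\}\cup
[10j+1-2^{-j},\,10j+2]\Big)\subset\R. \]
Let $\mu$ be Lebesgue measure on the intervals plus a unit mass at
each isolated point. Then $\mu(B(x,r))\approx\max(1,r)$ if $x$ is
isolated and $\mu(B(x,r))\approx r$ otherwise, so $\mu$ is doubling.
Put $L=\{10j:j\ge1\}$, $Z=X\setminus L$ and $g(10j)=2^{-j}$.

The balls $B(10j,r)$ with $r\le1$ are light, and those with $r=1$
satisfy \eqref{eq:extremal}. A ball that misses $L$ is heavy. Any
other ball $B$ contains an atom of $Z$ or an interval of length $1/2$,
so $\mu(B\cap Z)\ge1/2$. Moreover, $B$ contains $10j-1$ whenever it
contains $10j$, with at most one exception. Hence
$\mu(B\cap L)\le\mu(B\cap Z)+1\le3\mu(B\cap Z)$, and $B$ is heavy. So
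Lemma~\ref{lem:criterion} applies with $C_0=4$.
\end{example}

\section{The proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $r$, a bounded subset of a $k$-plane or a $k$-sphere can be
covered by $O(r^{-k})$ sets of diameter $r$. An $s$-regular measure
gives it mass $O(r^{s-k})$, and hence mass zero if $s>k$. Thus (a)
follows from Theorem~\ref{thm:general}.

For (b), let $m=\lceil s\rceil$. Then $m\le k$, so $2m+1\le d$, and it
is enough to construct $X$ in $\R^{2m+1}$. We will take $X=\Phi(F)$,
where $F\subset\R^m$ is $s$-regular and $\Phi$ is a bi-Lipschitz map
that folds one half of $\R^m$ over the other.

\medskip

\emph{The set $F$.} Let $\lambda=2^{m/s}\ge2$ and let
\[ E=\Big\{\pm\sum_{j=-\infty}^{N}e_j\lambda^j:
N\in\mathbb Z,\ e_j\in\{0,1\}\Big\},\qquad F=E^m. \]
If $s=m$, then $F=\R^m$. Otherwise $E$ is an unbounded self-similar
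Cantor set of dimension $s/m$. In both cases $F$ is closed and
\[ \Hs(F\cap U(u,r))\approx r^s,\qquad u\in F,\ r>0, \]
where $U(u,r)$ is the open Euclidean ball in $\R^m$.

For $u\in\R^m$ put $\bar u=(-u_1,u_2,\dots,u_m)$ and $h(u)=|u_1|$.
Let $F_+$ and $F_-$ be the parts of $F$ where $u_1>0$ and $u_1<0$. The
reflection $u\mapsto\bar u$ exchanges them, and $h$ takes arbitrarily
small values on $F_+$.

Choose a maximal family of points $c_i\in F_-$ for which the sets
\[ U_i=U(c_i,3\ell_i),\qquad \ell_i=h(c_i)/100, \]
are pairwise disjoint. They lie in $\{u_1<0\}$, and
$97\ell_i\le h\le103\ell_i$ on $U_i$. Given $u\in F_-$, maximality
provides an $i$ with
\[ |u-c_i|<\tfrac3{100}\big(h(u)+h(c_i)\big)
\le\tfrac3{100}\big(2h(u)+|u-c_i|\big). \]
Therefore
\begin{equation}\label{eq:net}
\text{for every $u\in F_-$ there is an $i$ with }
|u-c_i|\le h(u)/10.
\end{equation}

\medskip

\emph{The map $\Phi$.} On the half-space $\{u_1\le0\}$ we define
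functions $a(u)\in\R^m$ and $\rho(u)\ge0$. Outside $\bigcup_iU_i$, let
$a(u)=\bar u$ and $\rho(u)=h(u)$. On $U_i$, write
$\tau=|u-c_i|/\ell_i$ and $\varepsilon_i=\frac12\min(1,h(c_i))$, and
let
\[ \big(a(u),\rho(u)\big)=
\begin{cases}
\big((\tau-2)\bar u+(3-\tau)\bar c_i,\ h(u)\big), & 2\le\tau<3,\\[2pt]
\big(\bar c_i,\ (\tau-1)h(u)+(2-\tau)\ell_i\big), & 1\le\tau\le2,\\[2pt]
\big(\bar c_i,\ \ell_i\big), & \varepsilon_i\le\tau\le1,\\[2pt]
\big(\bar c_i,\ (1-\varepsilon_i+\tau)\ell_i\big), &
0\le\tau\le\varepsilon_i.
\end{cases} \]
These formulas agree where they overlap, and at $\tau=3$ they give
$(\bar u,h(u))$. The function $\tau$ has Lipschitz constant
$1/\ell_i$, while $|\bar u-\bar c_i|$ and $h(u)$ are at most
$103\ell_i$ on $U_i$. So $(a,\rho)-(\bar u,h)$ is Lipschitz on each
$U_i$ with an absolute constant, and it vanishes on $\partial U_i$ and
outside the disjoint sets $U_i$. It follows that $a$ and $\rho$ are
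Lipschitz on the whole half-space. The formulas also give
\begin{equation}\label{eq:sizes}
|a(u)-\bar u|\le h(u),\qquad h(u)/206\le\rho(u)\le h(u).
\end{equation}

Put $b(u)=(u-a(u))/2000$. By \eqref{eq:sizes},
$|b|\le3h/2000\le\rho/2$. Define
$\Phi:\R^m\to\R^m\times\R^m\times\R$ by
\[ \Phi(u)=
\begin{cases}
(u,0,0), & u_1\ge0,\\[2pt]
\big(a(u),\,b(u),\,\sqrt{\rho(u)^2-|b(u)|^2}\,\big), & u_1\le0.
\end{cases} \]
The two expressions agree when $u_1=0$. The function
$\sqrt{\rho^2-|b|^2}$ is Lipschitz on the convex cone
$\{(\rho,b):|b|\le\rho/2\}$, so $\Phi$ is Lipschitz. The linear map
$\pi(a,b,t)=a+2000\,b$ satisfies $\pi(\Phi(u))=u$. Hence $\Phi$ is
bi-Lipschitz, and $\Phi(\R^m)$ is a Lipschitz graph over the $m$-plane
$(\ker\pi)^\perp$.

The purpose of this definition is the identity
\begin{equation}\label{eq:distance}
|\Phi(v)-\Phi(u)|^2=|v-a(u)|^2+\rho(u)^2,\qquad v_1>0\ge u_1.
\end{equation}
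In particular, all points in the image of a region
$\{\varepsilon_i\le\tau\le1\}$ are at the same distance from
$\Phi(v)$, for every such $v$.

Let $X=\Phi(F)$ and $\mu=\Hs|_X$. Then $\mu(\Phi(A))\approx\Hs(A)$ for
Borel sets $A\subset F$, and $\mu(B(x,r))\approx r^s$ for all $x\in X$
and $r>0$. If $s=m$, then $X$ is the whole graph. Set
\[ L=\Phi(F_+),\qquad Z=X\setminus L,\qquad
g(\Phi(v))=\min(1,h(v))^s. \]
It remains to verify the hypotheses of Lemma~\ref{lem:criterion} for a
large $C_0$.

\medskip

\emph{Balls centered on $Z$.} Let $z=\Phi(u)$ with $u\in F$ and
$u_1\le0$. For every $t>0$, the reflection maps $F_+\cap U(u,t)$
isometrically into $F_-\cap U(u,t)$. So at least half of the measure
of $F\cap U(u,t)$ lies outside $F_+$. Since $\Phi$ is bi-Lipschitz,
\begin{equation}\label{eq:heavy}
\mu(B(z,r)\cap Z)\gtrsim r^s,\qquad z\in Z,\ r>0.
\end{equation}
These balls are therefore heavy.

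\medskip

\emph{Balls centered on $L$.} Let $B=B(x,r)$, where $x=\Phi(v)$ and
$v\in F_+$. Put $H=h(v)$ and
\[ I=\{i:|v-\bar c_i|\le H/8\}. \]
For $i\in I$ we have $\frac78H\le h(c_i)\le\frac98H$, and so
\begin{equation}\label{eq:comparable}
\ell_i\approx H,\qquad\varepsilon_i^s\approx g(x).
\end{equation}
Since the $U_i$ are disjoint, the number of elements of $I$ is bounded
in terms of $m$. By \eqref{eq:net} applied to $\bar v$, there is an
$i$ with $|v-\bar c_i|\le H/10$, and for this $i$ we have
$\ell_i\le11H/1000$. Thus $I$ is not empty, and
\[ R:=\min_{i\in I}\big(|v-\bar c_i|^2+\ell_i^2\big)^{1/2}\le H/8. \]
Let $i_0\in I$ be an index at which the minimum is attained.

Suppose first that $r>R$. On $U(c_{i_0},\ell_{i_0})$ we have
$a=\bar c_{i_0}$ and $\rho\le\ell_{i_0}$. By \eqref{eq:distance},
every point of $\Phi(F\cap U(c_{i_0},\ell_{i_0}))$ is within distance
$R$ of $x$. Hence $\mu(B\cap Z)\gtrsim H^s$, and $B$ is heavy if
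$r\le H$. If $r>H$, then $B\supset B(\Phi(c_{i_0}),r/2)$, and $B$ is
heavy by \eqref{eq:heavy}.

Suppose now that $r\le R$; we show that $B$ is light. As $\Phi$ is an
isometry on $F_+$ and $r\le H/8$, we have $g\approx g(x)$ on
$B\cap L$. Let $\Phi(u)\in B\cap Z$. By \eqref{eq:distance},
\begin{equation}\label{eq:inside}
|v-a(u)|^2+\rho(u)^2<r^2\le R^2\le(H/8)^2.
\end{equation}
By \eqref{eq:sizes}, the first coordinate of $a(u)$ is at most
$2h(u)$. If $\rho(u)=h(u)$, then \eqref{eq:inside} would give
\[ H=v_1\le|v-a(u)|+2\rho(u)\le3H/8, \]
which is absurd. So $u$ lies in some $U_i$ with $\tau<2$. Then
$a(u)=\bar c_i$, and \eqref{eq:inside} shows that $i\in I$. By
\eqref{eq:inside} and the definition of $R$ we have $\rho(u)<\ell_i$,
and this happens only when $\tau<\varepsilon_i$. We have proved that
\[ B\cap Z\subset\bigcup_{i\in I}
\Phi\big(F\cap U(c_i,\varepsilon_i\ell_i)\big). \]
By \eqref{eq:comparable}, $\mu(B\cap Z)\lesssim g(x)H^s$. Furthermore,
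if $B\cap Z$ is not empty, then with $u$ and $i$ as above,
$r>\rho(u)\ge\ell_i/2\gtrsim H$. In either case
$\mu(B\cap Z)\lesssim g(x)\mu(B)$, so $B$ is light.

Finally, take $r=R$. On $U(c_{i_0},\varepsilon_{i_0}\ell_{i_0})$ we
have $a=\bar c_{i_0}$ and $\rho<\ell_{i_0}$. By \eqref{eq:distance},
$B$ contains $\Phi(F\cap U(c_{i_0},\varepsilon_{i_0}\ell_{i_0}))$, and
therefore
\[ \mu(B\cap Z)\gtrsim g(x)H^s\gtrsim g(x)\,\mu(B). \]
Letting $v$ run through a sequence in $F_+$ with $h(v)\to0$, we obtain
light balls that satisfy \eqref{eq:extremal}.
Lemma~\ref{lem:criterion} now gives (b).
\end{proof}

\begin{remark}
The graph in (b) cannot have Lipschitz constant less than $1$. If
$f:\R^m\to\R^{d-m}$ has such a constant, then for every $u$ and every
unit vector $e$ the function $t^2+|f(u+te)-f(u)|^2$ is strictly
increasing for $t>0$. Integration in polar coordinates shows that
every point of the graph is a good center, so Lemmas~\ref{lem:chain}
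and~\ref{lem:known} apply.
\end{remark}

\section{The proof of Theorem~\ref{thm:FW}}
\label{sec:FW}

\begin{proof}[Proof of Theorem~\ref{thm:FW}]
Let $k=\lfloor(d-1)/2\rfloor$. If $s\le k$, take the weight of
Theorem~\ref{thm:main}(b) with $p=1$; it is a Fujii--Wilson weight by
\eqref{eq:LlogL}. If $s>k$, then Theorem~\ref{thm:general} applies to
every $s$-regular measure, and so every weight in $RH_q$ is doubling.
It is then enough to find an $s$-regular set with a Fujii--Wilson
weight that is not doubling.

Let $K$ be a compact $s$-regular subset of $\{1\le|y|\le2\}$, for
instance a small cube if $s=d$ and a product of Cantor sets otherwise.
Put
\[ K_n=4^nK,\qquad X=\bigcup_{n\ge0}K_n,\qquad
Z=\bigcup_{n\text{ even}}K_n,\qquad\mu=\Hs|_X. \]
The distance from $K_n$ to the rest of $X$ is at least $4^n/2$.

Let $x\in K_n$. If $r\le4^n/2$, then $B(x,r)\subset K_n$; otherwise
$B(x,r)\subset\{|y|<5r\}$. In both cases $\mu(B(x,r))\lesssim r^s$. If
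$r\le4^{n+2}$, then $\mu(B(x,r)\cap K_n)\gtrsim r^s$. If $r>4^{n+2}$,
let $j$ be the largest integer of the same parity as $n$ with
$4^{j+1}<r$. Then $j\ge n$, $K_j\subset B(x,r)$ and
$\mu(K_j)\gtrsim r^s$. This proves that $X$ is $s$-regular and that
\eqref{eq:heavy} holds for the present $X$ and $Z$.

Define $w=1$ on $Z$, and $w=1/n$ on $K_n$ for odd $n$. If $n$ is odd
and $x\in K_n$, then $w(B(x,4^n/2))\lesssim4^{ns}/n$. On the other
hand, $B(x,4^{n+1})$ contains $K_{n-1}$, so
$w(B(x,4^{n+1}))\gtrsim4^{ns}$. Thus $w$ is not doubling.

We check the Fujii--Wilson condition on a ball $B=B(x,r)$ with
$x\in K_n$. Since $M(w\chi_B)\le1$, it holds whenever
$\mu(B\cap Z)\gtrsim\mu(B)$. By \eqref{eq:heavy} this covers even $n$.
It also covers odd $n$ when $r\ge\frac78|x|$, for then $x/4\in Z$ and
$B\supset B(x/4,r/7)$.

In the remaining case $n$ is odd and $r<\frac78|x|$. Every $y\in B$
then satisfies $2\cdot4^{n-2}<|y|<4^{n+1}$, so
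$B\subset K_{n-1}\cup K_n$. Let $B'$ be a ball containing a point
$y\in B$. If $B'$ meets only one of $K_{n-1}$ and $K_n$, then the
average of $w\chi_B$ over $B'$ is at most $w(y)$. If it meets both,
then $\mu(B')\gtrsim4^{ns}\gtrsim\mu(B)$, and the average is at most
$Cw_B$. Hence $M(w\chi_B)\le w+Cw_B$ on $B$, and integrating over $B$
gives the required inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT}
T.~C. Anderson, T.~Hyt\"onen, and O.~Tapiola.
Weak $A_\infty$ weights and weak reverse H\"older property in a space
of homogeneous type.
\emph{J. Geom. Anal.}, 27:95--119, 2017.

\bibitem{AW}
T.~C. Anderson and D.~E. Weirich.
A dyadic Gehring inequality in spaces of homogeneous type and
applications.
\emph{New York J. Math.}, 24:1--19, 2018.

\bibitem{CF}
R.~R. Coifman and C.~Fefferman.
Weighted norm inequalities for maximal functions and singular
integrals.
\emph{Studia Math.}, 51:241--250, 1974.

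\bibitem{DFM}
G.~David, J.~Feneuil, and S.~Mayboroda.
Dahlberg's theorem in higher co-dimension.
\emph{J. Funct. Anal.}, 276:2731--2820, 2019.

\bibitem{Erdos}
P.~Erd\H{o}s.
On sets of distances of $n$ points in Euclidean space.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 5:165--169, 1960.

\bibitem{Fujii}
N.~Fujii.
Weighted bounded mean oscillation and singular integrals.
\emph{Math. Japon.}, 22:529--534, 1977/78.

\bibitem{Gehring}
F.~W. Gehring.
The $L^p$-integrability of the partial derivatives of a quasiconformal
mapping.
\emph{Acta Math.}, 130:265--277, 1973.

\bibitem{KS}
J.~Kinnunen and P.~Shukla.
Gehring's lemma and reverse H\"older classes on metric measure spaces.
\emph{Comput. Methods Funct. Theory}, 14:295--314, 2014.

\bibitem{KK}
R.~Korte and O.~E. Kansanen.
Strong $A_\infty$-weights are $A_\infty$-weights on metric spaces.
\emph{Rev. Mat. Iberoam.}, 27:335--354, 2011.

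\bibitem{Maasalo}
O.~E. Maasalo.
The Gehring lemma in metric spaces.
Preprint, arXiv:0704.3916, 2007.

\bibitem{Prats}
M.~Prats.
Weak reverse H\"older inequalities for doubling measures on closed
subsets of $\R^d$.
Preprint, arXiv:2610.05320, 2026.

\bibitem{ST}
J.-O. Str\"omberg and A.~Torchinsky.
\emph{Weighted Hardy Spaces}, volume 1381 of Lecture Notes in
Mathematics. Springer, Berlin, 1989.

\bibitem{Wilson}
J.~M. Wilson.
Weighted inequalities for the dyadic square function without dyadic
$A_\infty$.
\emph{Duke Math. J.}, 55:19--50, 1987.

\end{thebibliography}

\end{document}
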